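\documentclass[a4paper,12pt]{article}

\usepackage[hmargin=.8in,vmargin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{cite}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\begin{document}

\title{\Large\textbf{Topological reconstruction of black-hole thermodynamics\\ by a self-gravitating environment}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moving a localized environment can create and annihilate black-hole (BH) equilibria in pairs while the total topological number stays fixed.
This topological reconstruction was recently found numerically on four fixed backgrounds.
We determine where it survives in general relativity, in spherical symmetry, with backreaction, environmental entropy, and the Tolman redshift included.
For causal matter, an exact second-variation formula bounds the curvature of the free energy by the stress tensor at the horizon.
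Matter detached from the horizon can therefore create defect pairs only at horizon radii where the bare BH is stable or marginally stable, and never for the Schwarzschild BH.
If the matter reaches the horizon and obeys the dominant energy condition, Schwarzschild reconstruction needs more than one sixth of the BH mass.
Conversely, we construct exact solutions in which an arbitrarily light, causal, radially stable bump creates any prescribed number of pairs on a stable Reissner-Nordstr\"om, Schwarzschild-AdS, or Reissner-Nordstr\"om-AdS branch.
The same formula proves a recently conjectured upper bound on the inverse specific heat for stable causal matter, and shows that the companion lower bound can fail.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

At a given temperature a black hole (BH) may have several equilibrium states, and their number and stability decide its phase structure~\cite{HawkingPage,York}.
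Thermodynamic topology records this information by assigning the charge $+1$ to each local minimum of the off-shell free energy and $-1$ to each local maximum~\cite{Wei22}.
The sum $W$ of the charges and their ordering divide BHs into classes~\cite{Wei24}.
Pairs of opposite charge can appear or disappear within a class~\cite{Wei22,Ahmed}.

Zhou, Lan, and Xu showed that the position of surrounding matter can drive such events, and named the process topological reconstruction~\cite{ZLX}.
They added the energy of a prescribed bump to the free energy of a fixed background.
For selected parameters they found one extra pair of equilibria in each of the Schwarzschild, Reissner-Nordstr\"om (RN), Schwarzschild-AdS (SAdS), and RN-AdS families.
The ratio $\eta$ of environmental energy to BH mass was below $1\%$ at the Schwarzschild critical point, $0.17$--$0.24$ for SAdS, and $0.54$--$4.9$ for RN-AdS.
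Their model omits backreaction, environmental entropy, the work done by the supporting stresses, and the Tolman redshift.
They left open how much of the effect remains in a coupled model, and whether it is tied to the mechanical stability of the matter.

Several results on coupled systems bear on this question.
Brady, Louko, and Poisson found that a thin shell with subluminal sound is radially stable only at radii too large for York's cavity to stabilize a Schwarzschild BH~\cite{BLP}.
Hot shells and nested shells were studied in Refs.~\cite{LemosZaslavskii,Riojas}, and the free-energy Hessian for Skyrme hair in Ref.~\cite{RuizBecerra}.
For general matter, Visser bounded the temperature~\cite{Visser}.
A topological charge, however, depends on the derivative of the temperature along a family of solutions.
Bounds on that derivative were proposed in Refs.~\cite{LuLu,LuLuYang}, with proofs only for metrics with $g_{tt}g_{rr}=-1$.
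The obstacle identified there is that energy conditions do not control how the redshift changes along the family.

We remove this obstacle by enlarging the horizon while holding the matter data fixed as functions of the areal radius.
The response of the redshift then has a sign set by the radial speed of sound, and relaxation of stable matter can only lower the free energy further.

Our main result is a criterion for reconstruction, together with its converse.
Write $T_0(r_h)$ for the temperature of the bare BH, and $\rho$ and $p_t$ for the density and tangential pressure of the environment.
\begin{enumerate}
\item For causal matter, every stable equilibrium and every point of pair creation or annihilation satisfies
\begin{equation}
 T_0'(r_h)+2(\rho+2p_t)\big|_{r_h}\geq0 .
 \label{eq:criterion}
\end{equation}
If the matter vanishes near the horizon, this requires $T_0'\geq0$, however heavy the matter is.
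\item Where $T_0'>0$, a smooth bump with arbitrarily small $\eta$ can create any prescribed number of pairs at fixed $W$.
The bump supports itself, is causal and radially stable, obeys the dominant energy condition (DEC), and is in Tolman equilibrium with the horizon.
\item For the Schwarzschild BH, reconstruction by causal matter obeying the DEC requires matter on the horizon and $\eta>1/6$.
\end{enumerate}
The two events of Ref.~\cite{ZLX} with $\eta<1\%$ thus turn out to be impossible for such matter, whereas the AdS patterns, found there at large $\eta$, need no minimum energy.

Section~\ref{sec:framework} defines the coupled free energy and lists our assumptions.
Section~\ref{sec:criterion} derives Eq.~\eqref{eq:criterion} and the specific-heat bound.
Section~\ref{sec:construction} constructs the bumps.
Section~\ref{sec:backgrounds} treats the four backgrounds, and Sec.~\ref{sec:conclusions} discusses the scope of the results.

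\section{Model and theoretical framework}
\label{sec:framework}

This section builds an off-shell free energy whose stationary points solve the Einstein equations, and attaches topological charges to them.

\subsection{Black hole geometry and self-gravitating environment}

In units $G=c=\hbar=k_{\rm B}=1$, the mass and temperature of the bare BH are
\begin{equation}
 M_0(r)=\frac r2+\frac{Q^2}{2r}+\frac{r^3}{2l^2},
 \qquad
 T_0(r)=\frac{M_0'(r)}{2\pi r},
 \label{eq:bare}
\end{equation}
evaluated at $r=r_h$.
The charge $Q$ and the AdS radius $l$ are fixed, and $Q=0$ or $l=\infty$ is allowed.
With an environment the metric is
\begin{equation}
 ds^2=-N^2dt^2+\frac{dr^2}{g}+r^2d\Omega^2,
 \qquad N^2=e^{-2\delta}g,
 \qquad g(r)=f\big(r,m(r)\big),
 \label{eq:metric}
\end{equation}
where $\delta(\infty)=0$ and
\begin{equation}
 f(r,m)=\frac{2\,[M_0(r)-m]}{r}=1-\frac{2m}{r}+\frac{Q^2}{r^2}+\frac{r^2}{l^2}.
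\end{equation}
The horizon is nondegenerate, and $g>0$ outside it.

The environment is minimally coupled matter with stress tensor ${\rm diag}(-\rho,p_r,p_t,p_t)$.
Let $\chi(r)$ denote its canonical data on a static slice, such as field values, fluxes, material labels, and the entropy per unit $r$.
The energy density is a local function of these data and an algebraic function of $g$.
At fixed $\chi$ we write it as $\rho(r,g)$, with partial derivatives $\rho_{,r}$ and $\rho_{,g}$.
For a scalar field, for example, $\rho=g\varphi'^2/2+V(\varphi)$.
Yang-Mills and Skyrme fields also give a density linear in $g$.
For a fluid or an elastic solid with material label $x(r)$, the dependence enters through $\sqrt g\,x'$.

Changing $g$ at fixed $\chi$ compresses the matter radially and adiabatically.
An interval $dr$ has proper volume $4\pi r^2g^{-1/2}dr$, so the work relation $d(\rho g^{-1/2})=-p_r\,d(g^{-1/2})$ gives the radial pressure and sound speed:
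\begin{equation}
 \rho+p_r=2g\rho_{,g},
 \qquad
 c_r^2=\frac{\partial_gp_r}{\partial_g\rho}=1+\frac{2g\rho_{,gg}}{\rho_{,g}} .
 \label{eq:pressure}
\end{equation}
We call the environment \emph{causal} if
\begin{equation}
 \rho_{,g}\geq0,\qquad \rho_{,gg}\leq0 .
 \label{eq:causal}
\end{equation}
The first inequality is the radial null energy condition.
Where $\rho+p_r>0$, the second says that $c_r^2\leq1$.
We call the environment \emph{detached} if it vanishes in a neighborhood of the horizon.
The DEC, $\rho\geq|p_r|,|p_t|$, is imposed only where stated.

We make three regularity assumptions.
First, $\rho(r,g)$ is twice continuously differentiable near $(r_h,0)$.
Elsewhere it is twice continuously differentiable in $g$ and piecewise smooth in $r$.
Second, $r^3\rho\to0$ at infinity, and $r^2|\rho|+r|\rho_{,g}|+|\rho_{,gg}|$ has an integrable bound that is uniform under small changes of $m$.
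Third, material carrying entropy or a conserved particle number stays off the horizon, although fields may thread it.
The data $\chi$, restricted to the exterior of a slightly larger horizon, then describe a state of the same ensemble.

\subsection{Off-shell free energy and exact equilibrium}

We use the standard reduction in which only the Hamiltonian constraint is imposed off shell~\cite{SWZ,SudarskyWald,HeuslerStraumann}:
\begin{equation}
 m'=4\pi r^2\rho\big(r,f(r,m)\big),
 \qquad m(r_h)=M_0(r_h).
 \label{eq:constraint}
\end{equation}
The total mass is $M=m(\infty)$.
At inverse bath temperature $\tau$, the free energy and the energy ratio are
\begin{equation}
 F[r_h;\chi]=M-\frac{\pi r_h^2+S_{\rm env}}{\tau},
 \qquad
 \eta=\frac{M-M_0(r_h)}{M_0(r_h)} .
 \label{eq:F}
\end{equation}
Elastic energy is part of $\rho$, so the work done by the supporting stresses is included.

Define
\begin{equation}
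 \delta(r)=8\pi\int_r^\infty \tilde r\,\rho_{,g}\,d\tilde r .
 \label{eq:delta}
\end{equation}
By Eq.~\eqref{eq:pressure}, this is the Einstein equation $\delta'=-4\pi r(\rho+p_r)/g$.
For causal matter $\delta\geq0$.
Let $\Delta$ denote a first variation.
Since $\partial_mf=-2/r$, Eq.~\eqref{eq:constraint} gives
\begin{equation}
 \big(e^{-\delta}\Delta m\big)'=4\pi r^2e^{-\delta}\Delta_\chi\rho,
 \qquad
 \Delta m(r_h)=\big[M_0'(r_h)-4\pi r_h^2\rho(r_h,0)\big]\Delta r_h ,
 \label{eq:linearized}
\end{equation}
where $\Delta_\chi\rho$ is taken at fixed $g$.
Integration yields
\begin{equation}
 \Delta F=2\pi r_h\Big(T-\frac1\tau\Big)\Delta r_h
 +\int_{r_h}^\infty4\pi r^2e^{-\delta}\Delta_\chi\rho\,dr-\frac{\Delta S_{\rm env}}{\tau},
 \label{eq:first}
\end{equation}
with $\delta_h=\delta(r_h)$ and
\begin{equation}
 T=e^{-\delta_h}\,\Theta(r_h),
 \qquad
 \Theta(r)=T_0(r)-2r\rho(r,0).
 \label{eq:T}
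\end{equation}
Because $g'(r_h)=4\pi\Theta(r_h)$, this $T$ is the Hawking temperature of the metric~\eqref{eq:metric}~\cite{Visser}.

Stationarity in $r_h$ sets $T=1/\tau$.
Adding entropy $dS$ at radius $r$ adds proper energy $T_{\rm loc}\,dS$, and so changes $M$ by $NT_{\rm loc}\,dS$.
Stationarity in the entropy distribution is therefore the Tolman law $NT_{\rm loc}=1/\tau$.
The weight $r^2e^{-\delta}$ is the spacetime volume element, so the remaining variations give the static matter equations on the metric~\eqref{eq:metric}.
These imply
\begin{equation}
 p_r'=-(\rho+p_r)\frac{N'}{N}+\frac2r(p_t-p_r),
 \label{eq:TOV}
\end{equation}
and the angular Einstein equation follows from the Bianchi identity.
The stationary points of $F$ are thus exact Einstein-matter solutions in thermal equilibrium.

\subsection{Reduced free energy and topological number}

Let $\chi(r_h)$ be a smooth family of matter data that make $F$ stationary at each fixed $r_h$.
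We call the environment \emph{stable} if the second variation $F_{,\chi\chi}$ at fixed $r_h$ is nonnegative.
Charges are assigned only to such families, since otherwise a minimum along $r_h$ would not be a stable state of the system.
The reduced free energy is $\mathcal F(r_h)=F[r_h;\chi(r_h)]$, and Eq.~\eqref{eq:first} gives
\begin{equation}
 \mathcal F'=2\pi r_h\Big(T-\frac1\tau\Big).
 \label{eq:Fprime}
\end{equation}

As in Refs.~\cite{Wei22,ZLX}, the equilibria are the zeros of $\boldsymbol\phi=(\mathcal F',-\cot\theta\csc\theta)$.
A simple zero has charge $w=\operatorname{sign}\mathcal F''$.
On an interval $[r_-,r_+]$ the charges add up to
\begin{equation}
 W=\tfrac12\big[\operatorname{sign}\mathcal F'(r_+)-\operatorname{sign}\mathcal F'(r_-)\big].
 \label{eq:W}
\end{equation}
When a parameter $a$ of the environment varies, pairs can be created or annihilated only where $\mathcal F'=\mathcal F''=0$.
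Such a point is a generic fold if $\mathcal F'''$ and $\partial_a\mathcal F'$ are nonzero.

\section{Horizon criterion for the topological charge}
\label{sec:criterion}

We now bound $\mathcal F''$ without solving the matter equations.
No assumption is made on the mass, profile, or position of the environment.

\subsection{Second variation at fixed matter data}

Start from an equilibrium and increase $r_h$ with $\chi$ fixed.
This one-sided variation uses $\rho(r,g)$ only in the original exterior and only for $g\geq0$.
By Eq.~\eqref{eq:linearized},
\begin{equation}
 \frac{\partial m(r)}{\partial r_h}=2\pi r_hTe^{\delta(r)},
 \qquad
 \frac{\partial g(r)}{\partial r_h}=-\frac{4\pi r_hT}{r}\,e^{\delta(r)} .
\end{equation}
Differentiating both the lower limit and the integrand of Eq.~\eqref{eq:delta} gives
\begin{equation}
 \frac{\partial\delta_h}{\partial r_h}
 =-8\pi r_h\,\rho_{,g}\big|_{r_h}
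 -32\pi^2r_hT\int_{r_h}^\infty e^{\delta}\rho_{,gg}\,dr .
 \label{eq:ddelta}
\end{equation}

The derivative of $\Theta$ contains $\rho_{,r}$, which Eq.~\eqref{eq:TOV} fixes at the horizon.
On the equilibrium solution, as $r\to r_h$, Eq.~\eqref{eq:pressure} gives
\begin{equation}
 p_r\to-\rho,\qquad
 p_r'\to4\pi\Theta\rho_{,g}-\rho_{,r},\qquad
 (\rho+p_r)\frac{N'}{N}\to4\pi\Theta\rho_{,g}.
\end{equation}
Hence $\rho_{,r}=8\pi\Theta\rho_{,g}-2(\rho+p_t)/r_h$ there, and
\begin{equation}
 \Theta'=T_0'-2\rho-2r_h\rho_{,r}
 =T_0'+2(\rho+2p_t)-16\pi r_h\Theta\rho_{,g}.
 \label{eq:dTheta}
\end{equation}
Equations~\eqref{eq:T}, \eqref{eq:ddelta}, and \eqref{eq:dTheta} combine into the exact identity
\begin{equation}
 \frac{\partial T}{\partial r_h}\bigg|_\chi
 =e^{-\delta_h}\big[T_0'+2(\rho+2p_t)\big]_{r_h}
 -8\pi r_hT\,\rho_{,g}\big|_{r_h}
 +32\pi^2r_hT^2\int_{r_h}^\infty e^{\delta}\rho_{,gg}\,dr .
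 \label{eq:identity}
\end{equation}
For causal matter the last two terms are nonpositive.
At equilibrium $F_{,r_hr_h}=2\pi r_h\,\partial T/\partial r_h|_\chi$, so every local minimum of $F$ satisfies Eq.~\eqref{eq:criterion}.

Relaxation of a stable environment acts in the same direction, as the Le Chatelier-Braun principle suggests.
Let $r_0$ be the equilibrium radius and $\dot\chi=d\chi/dr_h$.
Expanding about the stationary data $\chi(r_h)$ gives
\begin{equation}
 F[r_h;\chi(r_0)]-\mathcal F(r_h)
 =\tfrac12F_{,\chi\chi}(\dot\chi,\dot\chi)\,(r_h-r_0)^2+o\big((r_h-r_0)^2\big).
\end{equation}
Thus $\mathcal F''\leq F_{,r_hr_h}$.
\emph{At every equilibrium with a stable causal environment,}
\begin{equation}
 \frac{\mathcal F''}{2\pi r_h}\leq e^{-\delta_h}\big[T_0'+2(\rho+2p_t)\big]_{r_h}.
 \label{eq:master}
\end{equation}
Zeros of charge $+1$ and degenerate zeros have $\mathcal F''\geq0$, and therefore obey Eq.~\eqref{eq:criterion}.
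For a detached environment the criterion becomes $T_0'\geq0$, that is,
\begin{equation}
 \frac{3Q^2}{r_h^2}+\frac{3r_h^2}{l^2}\geq1 .
 \label{eq:detached}
\end{equation}

Neutral thin shells outside the horizon do not change these inequalities.
For a shell of radius $R$ and proper energy $E_s>0$, the junction condition~\cite{Israel} reads
\begin{equation}
 m_+=m_-+E_s\sqrt{f(R,m_-)}-\frac{E_s^2}{2R}.
\end{equation}
The shell multiplies $e^{-\delta_h}$ by $\partial m_+/\partial m_-=1-E_s/(R\sqrt{f(R,m_-)})$.
This factor lies between $0$ and $1$ and decreases with $m_-$ at fixed $R$ and $E_s$.
It adds one more negative term to Eq.~\eqref{eq:identity}.

\subsection{Bounds on the temperature and the specific heat}

Suppose also that $p_t\leq\rho$ at the horizon, as the DEC requires.
Then $2(\rho+2p_t)\leq6\rho$, and Eq.~\eqref{eq:T} gives $6\rho=3(T_0-e^{\delta_h}T)/r_h$.
The charge cancels in $T_0'+3T_0/r_h$, and Eq.~\eqref{eq:master} becomes
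\begin{equation}
 \frac{\mathcal F''}{2\pi r_h}\leq
 e^{-\delta_h}\Big(\frac{1}{2\pi r_h^2}+\frac{3}{\pi l^2}\Big)-\frac{3T}{r_h}.
 \label{eq:DEC}
\end{equation}
Since $\delta_h\geq0$, every stable or degenerate zero satisfies
\begin{equation}
 \frac1\tau\leq\frac{1}{6\pi r_h}+\frac{r_h}{\pi l^2}.
 \label{eq:Tbound}
\end{equation}
Equality holds for the bare BHs at $T_0'=0$, so the bound is sharp.
For stable asymptotically flat BHs it lowers Visser's bound $T\leq1/(4\pi r_h)$~\cite{Visser} by a factor of $2/3$.

If the matter carries no entropy, $\chi(r_h)$ does not depend on $\tau$, and each member of the family is an equilibrium at its own temperature.
Then $\mathcal F''=(2\pi r_h)^2\,dT/dS$ with $S=\pi r_h^2$, and Eq.~\eqref{eq:DEC} reads
\begin{equation}
 \frac{dT}{dS}\leq e^{-\delta_h}\Big(\frac{1}{4\sqrt{\pi S^3}}+\frac{3}{2\pi l^2\sqrt{\pi S}}\Big)-\frac{3T}{2S}.
 \label{eq:heat}
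\end{equation}
With $e^{-\delta_h}$ replaced by $1$, this is the upper bound that Lu, L\"u, and Yang conjectured for spherical horizons and proved for $\delta\equiv0$ [Eqs.~(1.7) and (3.1) of Ref.~\cite{LuLuYang}].
Equation~\eqref{eq:heat} proves it, in a stronger form, for all stable causal matter in the class of Sec.~\ref{sec:framework}.

\section{Topological reconstruction by a self-gravitating bump}
\label{sec:construction}

We next show that the range~\eqref{eq:detached} cannot be narrowed.
Fix $\tau$ such that the $N_0$ zeros of the bare BH are simple, and let one of them, $r_*$, have $T_0'(r_*)>0$.
Let $I$ be any compact interval of nonextremal horizon radii with all the bare zeros in its interior.
Choose any smooth profile $b(x)$ of unit integral that is positive for $|x|<1$ and zero elsewhere, and any integer $k\geq1$.
We prove the following statement.

\begin{quote}
\emph{For every sufficiently large $a_0$, and then every sufficiently small $\epsilon>0$, there is a smooth family of detached environments, labeled by $a\in[a_0-1,a_0+1]$ and defined for all $r_h\in I$, with these properties.
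They are stable and causal, satisfy the DEC, and have $\eta=O(\epsilon)$.
At $r_h=r_*$ their energy profile is $dm/dr=\epsilon\,b(r-a)$.
As $a$ increases, the number of zeros in $I$ rises from $N_0$ to $N_0+2k$ and returns to $N_0$, through $2k$ generic folds, while $W$ keeps its bare value.}
\end{quote}

We first construct cold matter and add entropy in Sec.~\ref{sec:hot}.
Below, $C$ denotes constants independent of $\epsilon$, $a$, and $r_h$.

\subsection{Layered environment and constitutive law}
\label{sec:layers}

We use matter with $p_r=0$, the elastic generalization~\cite{Magli} of Einstein's cluster~\cite{Einstein}.
It consists of concentric layers labeled by $x\in[-1,1]$.
The layer $dx$, when placed at radius $R$, has proper energy $\epsilon\,b(x)\mu(x,R)\,dx$.
Its tangential pressure follows from the work needed to change its area:
\begin{equation}
 \omega(x,R)\equiv\frac{p_t}{\rho}=-\frac R2\,\partial_R\ln\mu .
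 \label{eq:omega}
\end{equation}
A configuration is an increasing function $R(x)$, and the constraint~\eqref{eq:constraint} becomes
\begin{equation}
 \frac{dm}{dx}=\epsilon\,b\,\mu(x,R)\sqrt{f(R,m)},
 \qquad m(-1)=m_h\equiv M_0(r_h).
 \label{eq:layer-constraint}
\end{equation}
At fixed matter data $\rho\propto\sqrt g$, so Eq.~\eqref{eq:causal} holds, with $\rho_{,gg}<0$ inside the bump.
The force balance~\eqref{eq:TOV} reduces to $\omega=\omega_0(R,m)$, where
\begin{equation}
 \omega_0(R,m)=\frac{R\,\partial_Rf}{4f}=\frac14\Big[\frac{RM_0'(R)}{M_0(R)-m}-1\Big],
 \qquad
 \partial_m\omega_0=\frac{RM_0'}{4(M_0-m)^2}>0 .
 \label{eq:omega0}
\end{equation}

We choose $\mu$ by prescribing how far a layer moves when the mass inside it changes.
Put $m_*=M_0(r_*)$ and $B(x)=\int_{-1}^xb$, and let $K=M_0(I)$, an interval of length $|K|$.
Let $P:\mathbb R\to[-1,0]$ be smooth and nonincreasing, with $P(0)=0$ and $P'$ of compact support.
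It will be specified in Sec.~\ref{sec:folds}, independently of $\epsilon$.
For $0<\epsilon\leq1$ define
\begin{equation}
 \zeta(n)=-(n-m_*)+P\Big(\frac{n-m_*}{\epsilon}\Big).
 \label{eq:zeta}
\end{equation}
Since $\zeta'\leq-1$, the inverse function $\psi=\zeta^{-1}$ is smooth and satisfies $-1\leq\psi'<0$.
The constitutive law is
\begin{equation}
 \omega(x,R)=\omega_0\big(R,\ \epsilon B(x)+\psi(R-a-x)\big),
 \label{eq:law}
\end{equation}
for those $R$ at which $\psi(R-a-x)$ lies in a small neighborhood of $K$.
Equation~\eqref{eq:omega} then determines $\mu$, once we set
\begin{equation}
 \mu(x,a+x)=f\big(a+x,\ m_*+\epsilon B(x)\big)^{-1/2}.
 \label{eq:normalization}
\end{equation}
The law depends on $a$, because a bump at a different position needs different supporting stresses.
It stays fixed when $r_h$ varies.

All the relevant radii obey $|R-a_0|\leq3+|K|$, and the mass argument $\hat m$ in Eq.~\eqref{eq:law} stays in a fixed compact subset of $(0,\infty)$.
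For large $a_0$ the layers therefore lie outside all horizons in $I$, in a region where $f>0$.
The surface density of a layer is proportional to $\mu/R^2$, so its tangential sound speed is
\begin{equation}
 c_t^2=\omega-\frac{R\,\partial_R\omega}{2(1+\omega)},
 \qquad
 R\,\partial_R\omega=R\,\partial_R\omega_0+\psi'R\,\partial_m\omega_0 .
\end{equation}
For finite $l$, Eq.~\eqref{eq:omega0} gives $\omega_0=\frac12+O(R^{-2})$, and both $R\,\partial_R\omega_0$ and $R\,\partial_m\omega_0$ are $O(R^{-2})$.
Hence $c_t^2=\frac12+O(R^{-2})$.
For $l=\infty$ it gives $\omega_0=\hat m/(2R)+O(R^{-2})$ and $R\,\partial_m\omega_0=\frac12+O(R^{-1})$, so that
\begin{equation}
 c_t^2=\frac{3\hat m}{4R}+O(R^{-2})+|\psi'|\Big[\frac14+O(R^{-1})\Big].
\end{equation}
These estimates are uniform in $P$ and $\epsilon$.
We fix $a_0$ so large that
\begin{equation}
 0<\omega<1,\qquad 0<c_t^2<1 .
 \label{eq:conditions}
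\end{equation}
The matter then satisfies the dominant and strong energy conditions and has subluminal sound.

\subsection{Exact solutions and their radial stability}
\label{sec:solutions}

Write $m(x)=\epsilon B(x)+n(x)$.
At fixed $m$,
\begin{equation}
 \partial_R\ln\big(\mu\sqrt f\big)
 =\frac2R\Big[\omega_0(R,\epsilon B+n)-\omega_0\big(R,\epsilon B+\psi(R-a-x)\big)\Big].
\end{equation}
Because $\partial_m\omega_0>0$ and $\psi'<0$, the function $\mu\sqrt f$ has exactly one stationary point in $R$.
It is a nondegenerate minimum, located at
\begin{equation}
 R=a+x+\zeta(n).
 \label{eq:R}
\end{equation}
Let $h(x,n)$ be the minimum value.
Then $\partial_n\ln h=\partial_mf/(2f)$, and $h(x,m_*)=1$ by Eq.~\eqref{eq:normalization}.
Therefore
\begin{equation}
 h(x,n)=\exp\Big[-\int_{m_*}^{n}\frac{d\tilde n}{D(x,\tilde n)}\Big],
 \qquad
 D(x,n)=2\big[M_0\big(a+x+\zeta(n)\big)-n-\epsilon B(x)\big].
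 \label{eq:h}
\end{equation}
The function $D$ is bounded below by a positive constant.
Equations~\eqref{eq:layer-constraint} and \eqref{eq:delta} reduce, without approximation, to
\begin{equation}
 \frac{dn}{dx}=\epsilon\,b\,(h-1),\qquad n(-1)=m_h,
 \qquad
 \delta_h=\epsilon\int_{-1}^1\frac{b\,h}{D}\,dx .
 \label{eq:ode}
\end{equation}

The constant $n=m_*$ solves this equation.
At $r_h=r_*$ we thus have $R=a+x$ and $dm/dr=\epsilon\,b(r-a)$, so $a$ is the position of the bump around the reference BH.
For other $r_h$, the sign of $h-1$ is opposite to that of $n-m_*$.
The solution stays between $m_h$ and $m_*$, and exists on all of $[-1,1]$.
It follows that $0<\delta_h\leq C\epsilon$ and $0<\eta\leq C\epsilon$.

We must check that the layers do not cross, since $\zeta'$ can be of order $1/\epsilon$.
Equation~\eqref{eq:h} gives $|h-1|\leq C|n-m_*|$, and Eq.~\eqref{eq:zeta} gives $|(n-m_*)\zeta'(n)|\leq|K|+\sup_y|yP'(y)|$.
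Hence
\begin{equation}
 \frac{dR}{dx}=1+\epsilon\,b\,(h-1)\,\zeta'(n)=1+O(\epsilon)>0
\end{equation}
for small $\epsilon$.
The density and the metric are therefore smooth.

Now displace the layers by $\Delta R(x)$ at fixed $r_h$.
Each layer is stationary, so $m(x)$ does not change at first order.
Varying Eq.~\eqref{eq:layer-constraint} twice then gives
\begin{equation}
 \Delta^2M=\epsilon\int_{-1}^1b\,e^{-\delta}\,\partial_R^2\big(\mu\sqrt f\big)\,(\Delta R)^2\,dx>0 .
 \label{eq:stability}
\end{equation}
The environment is strictly stable for every $r_h\in I$, with its self-gravity included.

\subsection{Critical positions and defect evolution}
\label{sec:folds}

The environment is detached, so the zeros of Eq.~\eqref{eq:Fprime} are the solutions of $\ln(\tau T_0)=\delta_h$.
As $\delta_h=O(\epsilon)$, each lies within $O(\epsilon)$ of a bare zero.
At the ends of $I$, $\mathcal F'$ has the same sign as for the bare BH, and Eq.~\eqref{eq:W} shows that $W$ keeps its bare value.
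Near a bare zero other than $r_*$, the function $n(x)$ stays a fixed distance from $m_*$, where the term $P$ in Eq.~\eqref{eq:zeta} is constant.
There $d\delta_h/dr_h=O(\epsilon)$ as well, and the bare zero persists as one simple zero of the same charge.

Near $r_*$, put $m_h=m_*+\epsilon\xi$ and $n=m_*+\epsilon y$.
All the remaining zeros have $|\xi|\leq C$.
In these variables $\zeta=-\epsilon y+P(y)$, and
\begin{equation}
 \frac{dy}{dx}=b\,(h-1),\qquad y(-1)=\xi,
 \qquad h=\exp\Big[-\epsilon\int_0^y\frac{d\tilde y}{D}\Big].
\end{equation}
This system is smooth in $\epsilon$ down to $\epsilon=0$, where $h=1$ and $y\equiv\xi$.
The function $H_\epsilon=\epsilon^{-1}[\ln(\tau T_0)-\delta_h]$ equals $\mathcal F'$ times a smooth positive factor.
By smooth dependence on parameters it converges, with all derivatives on compact sets, to
\begin{equation}
 H_0(\xi,a)=A\xi-U\big(a+P(\xi)\big),
 \label{eq:H0}
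\end{equation}
where
\begin{equation}
 A=\frac{T_0'(r_*)}{T_0(r_*)M_0'(r_*)}>0,
 \qquad
 U(z)=\int_{-1}^1\frac{b(x)\,dx}{2\,[M_0(z+x)-m_*]} .
\end{equation}
For $z\geq a_0-2$ we have $U>0$ and $U'<0$.
Thus $\partial_aH_0>0$, and the zeros of $H_0$ form the graph
\begin{equation}
 a=\alpha(\xi)\equiv Y(\xi)-P(\xi),
 \qquad Y(\xi)=U^{-1}(A\xi),\qquad Y'<0 .
 \label{eq:graph}
\end{equation}
On this graph $\partial_\xi H_0=-\alpha'\,\partial_aH_0$.
The charge of a zero is $-\operatorname{sign}\alpha'$, and the generic folds are the nondegenerate critical points of $\alpha$.
Stability of the matter required only $P'\leq0$, that is, $\alpha'\geq Y'$.
Since $A>0$ makes $Y'$ negative, $\alpha'$ is free to change sign.

Let $\xi_0=U(a_0)/A>0$.
On a short interval $|\xi-\xi_0|\leq3\lambda$ of positive $\xi$, choose $0<\kappa<\min|Y'|$ and prescribe
\begin{equation}
 \alpha'(\xi)=-\kappa\cos\frac{\pi k(\xi-\xi_0+\lambda)}{\lambda},
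 \qquad |\xi-\xi_0|\leq\lambda .
 \label{eq:alpha}
\end{equation}
Continue $\alpha'$ smoothly over the two outer thirds with $Y'\leq\alpha'<0$, so that it equals $Y'$ near the endpoints.
Define $P$ by $P(0)=0$, with $P'=Y'-\alpha'$ on the interval and $P'=0$ elsewhere.
For small $\lambda$ we have $-1\leq P\leq0$, as required, and $|\alpha-a_0|<1$ on the interval.

The function $\alpha$ has exactly $2k$ critical points, all nondegenerate.
It crosses the level $\alpha(\xi_0-\lambda)$ transversally $2k+1$ times, and each of the levels $a_0\pm1$ once.
By the implicit function theorem, the zeros of $H_\epsilon$ form a graph $a=\alpha_\epsilon(\xi)$ that converges to $\alpha$ together with its first two derivatives.
The same three properties therefore hold for all small $\epsilon>0$.
The zero at $r_*$ is replaced by $2k+1$ zeros with charges
\begin{equation}
 (+1,-1,+1,\ldots,-1,+1)
\end{equation}
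in a window of positions, and by a single stable zero at $a=a_0\pm1$.
This proves the statement.
The width of the window in $a$ has a nonzero limit as $\epsilon\to0$, while the horizon radii of the new zeros differ by $O(\epsilon)$.

\subsection{Environmental entropy and Tolman equilibrium}
\label{sec:hot}

Fix $\epsilon$ and add a two-dimensional radiation gas to each layer.
The proper energy and entropy of the layer $dx$ become
\begin{equation}
 \epsilon\,b\Big[\mu(x,R)+\frac{\nu s^{3/2}}{R}\Big]dx
 \qquad\text{and}\qquad
 \nu\epsilon\,b\,s\,dx ,
\end{equation}
where $\nu>0$ is a constant and $s(x)>0$ is a new variable.
Stationarity in $R$ and $s$ requires
\begin{equation}
 \partial_R\Big[\Big(\mu+\frac{\nu s^{3/2}}{R}\Big)\sqrt f\Big]=0,
 \qquad
 e^{-\delta}\sqrt f\;\frac{3\sqrt s}{2R}=\frac1\tau .
 \label{eq:hot}
\end{equation}
The second equation is the Tolman law.
The minimum~\eqref{eq:R} is nondegenerate, so for small $\nu$ these equations determine $R$ and $s$ as smooth functions of $(x,m,\delta,\nu)$.
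It remains to solve the constraint together with $d\delta/dx=-(dm/dx)/(Rf)$, subject to $m(-1)=m_h$ and $\delta(1)=0$.
At $\nu=0$ the constraint does not contain $\delta$, and the map $\delta(-1)\mapsto\delta(1)$ has derivative one.
The implicit function theorem gives a solution that is smooth in $(x,r_h,a,\nu)$.

As $\nu\to0$, the function $\mathcal F'$ converges to the cold one with all derivatives, and so does the energy profile.
The generic folds, the ordering of the layers, and the strict inequalities~\eqref{eq:conditions} all persist.
For stability, note that $s$ enters the constraint only through $\nu s^{3/2}$, which is strictly convex in $s$, while the entropy is linear in $s$.
In the norm of $L^2(b\,dx)$, Eq.~\eqref{eq:stability} is therefore replaced by
\begin{equation}
 \Delta^2F\geq(c_1-c_3\nu)\|\Delta R\|^2+(c_2\nu-c_3\nu^2)\|\Delta s\|^2-c_3\nu\|\Delta R\|\,\|\Delta s\| ,
\end{equation}
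with positive constants $c_i$ independent of $\nu$.
The right side is positive definite for small $\nu$.
The same reconstruction thus occurs with a hot environment in thermal equilibrium with the horizon.

\section{Application to black holes in different topological classes}
\label{sec:backgrounds}

To compare with Ref.~\cite{ZLX}, we first place its free energy in the present framework.
Take $\rho=\epsilon_m\operatorname{sech}^2(r-a_m)/(4\pi r^2)$, independent of $g$.
Then $p_r=-\rho$ and $\delta=0$, as for the sources used in regular BH models~\cite{Dymnikova}.
Whenever $g>0$ outside $r_h$, Eq.~\eqref{eq:F} is exactly the free energy of that paper, and Eq.~\eqref{eq:master} is an equality.
The stress needed to support this bump follows from Eq.~\eqref{eq:TOV}:
\begin{equation}
 p_t=r\tanh(r-a_m)\,\rho .
 \label{eq:ZLX-stress}
\end{equation}
It violates the DEC in the outer tail.
We now ask which of the reported events could be produced by other matter that respects the DEC.

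\subsection{Schwarzschild black hole}

Here $T_0'=-1/(4\pi r_h^2)$.
With a detached, stable, causal environment, Eq.~\eqref{eq:master} makes every zero simple, with charge $-1$.
Adjacent simple zeros have opposite charges, so $\mathcal F$ has at most one stationary point on any interval where it is defined.
Reconstruction is impossible.

Now let the matter reach the horizon, and assume that it obeys the DEC and contains no thin shells.
At a stable or degenerate zero, Eq.~\eqref{eq:criterion} gives $8\pi r_h^2\rho\geq1/3$ on the horizon.
To convert this into a bound on the total energy, define
\begin{equation}
 q=-\frac{4\pi r^3p_r}{m},
 \qquad
 Z=m-2\pi r^3p_r=m\Big(1+\frac q2\Big).
\end{equation}
The Einstein equations give $N'/N=m(1-q)/(r^2g)$, and Eq.~\eqref{eq:TOV} gives
\begin{equation}
 Z'=4\pi r^2(\rho-p_t)-2\pi r^2p_r+2\pi r^3(\rho+p_r)\frac{N'}{N}.
\end{equation}
Hence $Z'>0$ wherever $0<q<1$.
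The function $q$ is continuous, starts at $q(r_h)=8\pi r_h^2\rho\geq1/3$, and tends to zero at infinity.
Let $r_1$ be the last radius with $q=1/3$, and let $r_2\leq\infty$ be the first zero of $q$ beyond $r_1$.
Since $m$ is nondecreasing,
\begin{equation}
 M\geq m(r_2)=Z(r_2)>Z(r_1)=\frac76\,m(r_1)\geq\frac76\,M_0(r_h).
\end{equation}
Every stable zero and every fold therefore has
\begin{equation}
 \eta>\frac16 .
 \label{eq:eta}
\end{equation}
We do not claim that $1/6$ is optimal.
It cannot be raised above $1/3$, the value for a Maxwell field counted as the environment at $r_h=\sqrt3|Q|$.

The Schwarzschild fold of Ref.~\cite{ZLX} has $\tau=80$, $r_h\simeq5.84$, $a_m\simeq3.92$, and $\eta\simeq0.007$.
It violates Eq.~\eqref{eq:eta}, and also Eq.~\eqref{eq:Tbound}, which requires $r_h\leq\tau/(6\pi)\simeq4.24$.
In agreement with this, Eq.~\eqref{eq:ZLX-stress} gives $p_t\simeq5.6\rho$ on that horizon.

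This background also tests the lower bound $dT/dS\geq-T/(2S)$, conjectured in Refs.~\cite{LuLu,LuLuYang} under the strong energy condition.
Sections~\ref{sec:layers} and \ref{sec:solutions} did not use the sign of $T_0'$.
With $P=0$ they give a family of Schwarzschild BHs surrounded by one fixed body of stable matter that obeys the strong and dominant energy conditions.
The integral in Eq.~\eqref{eq:identity} is strictly negative for this matter, so
\begin{equation}
 \frac{dT}{dS}<\frac{e^{-\delta_h}T_0'}{2\pi r_h}=-\frac{T}{2S}.
\end{equation}
The lower bound therefore does not extend to general static BHs with $g_{tt}g_{rr}\neq-1$.

\subsection{Reissner-Nordstr\"om black hole}

For a detached environment, Eq.~\eqref{eq:detached} confines stable zeros and folds to $|Q|<r_h\leq\sqrt3|Q|$.
Section~\ref{sec:construction} produces any number of pairs in this range, at $W=0$.

Reference~\cite{ZLX} reports two folds for $Q=1$ and $\tau=80$.
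The first, at $r_h\simeq1.45$, lies in the allowed range.
The second has $r_h\simeq5.69$ and $\eta\simeq0.007$.
It violates Eq.~\eqref{eq:Tbound}, so no stable causal environment obeying the DEC can produce it, even one that reaches the horizon.

\subsection{Schwarzschild-AdS and Reissner-Nordstr\"om-AdS black holes}

The construction applies to the large SAdS branch and to every stable RN-AdS branch.
For $k=1$, the function $\alpha(\xi)$ has a local minimum followed by a local maximum.
As $a$ passes the minimum value, a pair $(+1,-1)$ appears at radii below the existing stable zero.
At the maximum value, the new unstable zero annihilates with the old stable one, and the new stable zero remains.

These are the branch connections found in Ref.~\cite{ZLX}, with the same zero counts: $2\to4\to2$ for SAdS and $1\to3\to1$ for RN-AdS.
Here they occur in exact solutions with arbitrarily small $\eta$.
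The large energies in that paper reflect its rigid profile and are not required by the backgrounds.

\subsection{Comparison of the four backgrounds}

Every nonextremal radius $r_*$ with $T_0'(r_*)>0$ is a stable bare zero at $\tau=1/T_0(r_*)$.
For all but finitely many such radii the other bare zeros are simple, and Sec.~\ref{sec:construction} produces folds arbitrarily close to $r_*$.
Together with Sec.~\ref{sec:criterion}, this shows that Eq.~\eqref{eq:detached} describes exactly the closure of the set of possible fold radii within the nonextremal domain.
Table~\ref{tab:comparison} collects the results.

\begin{table}[htbp]
\centering
\caption{Reconstruction by a detached, stable, causal environment.
In the last three rows any $k\geq1$ occurs with arbitrarily small $\eta$.
For RN-AdS, $N_0$ is $1$ or $3$.}
\label{tab:comparison}
\begin{tabular}{@{}lcccc@{}}
\toprule
Background & Class & $W$ & Allowed fold radii & Zero count\\
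\midrule
Schwarzschild & $W^{1-}$ & $-1$ & none & at most $1$\\
RN & $W^{0+}$ & $0$ & $|Q|<r_h\leq\sqrt3|Q|$ & $2\to2+2k\to2$\\
SAdS & $W^{0-}$ & $0$ & $r_h\geq l/\sqrt3$ & $2\to2+2k\to2$\\
RN-AdS & $W^{1+}$ & $+1$ & Eq.~\eqref{eq:detached} & $N_0\to N_0+2k\to N_0$\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusions}
\label{sec:conclusions}

Topological reconstruction by a detached causal environment survives backreaction precisely when the bare BH has a stable branch.
On such a branch there is no minimum environmental energy and no limit to the number of defect pairs.
The Schwarzschild BH has no such branch.
Under the DEC it can be reconstructed only by matter that reaches the horizon and carries more than one sixth of the BH mass.

Both conclusions have one origin.
As the horizon grows, a detached causal environment deepens the redshift between the horizon and infinity, which lowers the slope of the temperature.
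A rising temperature curve can then develop wiggles, but a falling one cannot turn upward.
At the folds of Sec.~\ref{sec:construction} the matter is strictly stable at fixed $r_h$ and the horizon is nondegenerate.
Reconstruction therefore needs neither a mechanical instability nor a change of horizon structure.
In these solutions it is driven by a soft elastic response: a mass change of order $\epsilon$ displaces the bump by a finite distance.

Our analysis is classical and spherically symmetric, and it neglects the stress tensor of Hawking radiation.
The symmetry restriction does not weaken the necessary conditions for stability of these BHs, since one spherical negative mode is enough.
It does limit the construction.
Fluid membranes under compression are known to have nonradial instabilities~\cite{YangBongaPan,Pitre}, and we claim only radial stability for the layers.
Their constitutive law was also designed for the purpose, so it shows what causality and the energy conditions allow, and does not model a particular material.
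Whether the criterion~\eqref{eq:criterion} has a counterpart for rotating or distorted BHs remains open.

\end{document}
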